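\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{known}{Theorem}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newtheorem*{comm}{Comment}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\s}{\mathbf{s}}

\begin{document}

\title{A short proof of Estermann's theorem for Euler products\\ in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $h\in\Z[X_1,\dots,X_n]$ be non-constant, with $h(\mathbf 0)=1$ and with no cyclotomic factor. The Euler product $\prod_p h(p^{-s_1},\dots,p^{-s_n})$ continues meromorphically to the tube over a cone determined by the exponents of $h$. We give a short, self-contained proof that it cannot be continued across any boundary point of this tube. This contains Delabarre's extension of Estermann's theorem, and his non-degeneracy hypothesis is not needed. The proof rests on the continuity of the roots of a polynomial, a divisibility argument, and a count of primes.
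\end{abstract}

\tableofcontents

\section{Introduction.}

In 1928 Estermann \cite{est} settled how far the product $\prod_p h(p^{-s})$ can be continued when $h$ is an integer polynomial in one variable with constant term $1$. Unless the product is a finite product of powers of zeta functions, its continuation stops at the imaginary axis.

Delabarre \cite{del} proved the corresponding statement in several variables under a non-degeneracy hypothesis, by a long analysis of Puiseux expansions. This article gives a short proof of his theorem. It treats all boundary points alike and does not rely on the one variable case.

\subsection{Notations.}

We write $\N=\{0,1,2,\dots\}$, and $p$ is always a prime. For $n,r\ge1$ we consider
$$
h(\mathbf X)=1+\sum_{j=1}^r a_j\mathbf X^{\alpha_j},\qquad Z(\s)=\prod_p h(p^{-\s}),
$$
where the $a_j$ are nonzero integers and the $\alpha_j\in\N^n\setminus\{\mathbf 0\}$ are distinct. Here $\mathbf X^{\lambda}=X_1^{\lambda_1}\cdots X_n^{\lambda_n}$ and $p^{-\s}=(p^{-s_1},\dots,p^{-s_n})$. A point of $\C^n$ is written $\s=\sigma+i\tau$ with $\sigma,\tau\in\R^n$. We put $\lambda\cdot\s=\sum_\ell\lambda_\ell s_\ell$ and $\|\lambda\|=\sum_\ell\lambda_\ell$. All balls are open.

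A vector $\nu\in\N^n$ is \emph{primitive} if its coordinates have greatest common divisor $1$. For such a vector, the terms of $h$ with exponent in $\N\nu$ define a polynomial in one variable:
$$
h_\nu(T)=1+\sum_{(j,m):\ \alpha_j=m\nu}a_jT^m\in\Z[T].
$$
It is non-constant exactly when $\nu$ is proportional to some $\alpha_j$, hence for finitely many $\nu$.

\subsection{Statement of the main result.}

The starting point is the one variable theorem.

\begin{known}[Estermann]
Let $n=1$. Then $Z$ continues meromorphically to $\Re s>0$. It continues to $\C$ if all roots of $h$ have modulus $1$. If they do not, it has no meromorphic continuation across any point of the line $\Re s=0$.
\end{known}

\begin{rem}
Local factors that are analytic rather than polynomial were studied by Dahlquist \cite{dal}. For coefficients given by characters of a group, see Kurokawa \cite{kur}.
\end{rem}

\begin{defi}
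A polynomial in $\Z[\mathbf X]$ is \emph{cyclotomic} if it is a finite product of factors $(1-\mathbf X^\lambda)^{\gamma}$ with $\lambda\in\N^n\setminus\{\mathbf 0\}$ and $\gamma\in\Z$. A \emph{cyclotomic factor} of $h$ is a non-constant cyclotomic polynomial dividing $h$.
\end{defi}

For example, if $\Phi_d$ is the minimal polynomial of a primitive $d$-th root of unity, then $\Phi_d(\mathbf X^\lambda)$ is cyclotomic up to sign.

\begin{rem}
Since $\prod_p(1-p^{-\lambda\cdot\s})=\zeta(\lambda\cdot\s)^{-1}$, removing a cyclotomic factor from $h$ multiplies $Z$ by a nonzero meromorphic function on $\C^n$. This has no effect on where $Z$ can be continued.
\end{rem}

We therefore adopt the standing assumption of \cite{del}:
\begin{center}
\textbf{\emph{$h$ is non-constant and has no cyclotomic factor.}}
\end{center}

\begin{defi}
For $\delta\ge0$ let $\W(\delta)=\{\s\in\C^n:\ \alpha_j\cdot\sigma>\delta\ \text{ for } j=1,\dots,r\}$.
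\end{defi}

These sets are convex, open and non-empty, and the product $Z$ converges absolutely on $\W(1)$. Bhowmik, Essouabri and Lichtin \cite{bel} continued $Z$ to $\W(0)$ and obtained a natural boundary in a weak sense: the boundary cannot be moved outwards as a whole.

Delabarre's main theorem \cite{del} is local. He calls the face $\{\s\in\overline{\W(0)}:\alpha_j\cdot\sigma=0\}$ of $\partial\W(0)$ \emph{non-degenerate} if $h_\nu$ has only simple roots, where $\nu$ is the primitive vector proportional to $\alpha_j$. He proves that $Z$ has no meromorphic continuation to a ball centered on such a face. His theorem is thus contained in the following one.

\begin{main}[see Theorem \ref{boundary}, \S\ref{sec3}]
The function $Z$ cannot be continued meromorphically to any ball centered at a point of $\partial\W(0)$.
\end{main}

In a recent memoir of 80 pages, Chadozeau and Vel\'asquez Casta\~n\'on \cite{cv} determine the maximal domain of meromorphy, and describe the divisor, for any quotient of two integer polynomials with constant term $1$. So we claim no novelty for dropping non-degeneracy; our contribution is the short proof. We know \cite{cv} only through its abstract, and cannot exclude that some of our steps have counterparts there.

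The plan of the proof is Estermann's: find zeros of the local factors near the boundary, and show by counting that the zeta factors cannot cancel them all. From \cite{del} we take the idea of moving the center of the ball along the boundary, the polynomial $h_\nu$, and the grouping of monomials modulo $\nu$. The use of an auxiliary polynomial in two variables also comes from \cite{del}, which follows du Sautoy (see \cite{dsw}). Two changes make the argument short.

The first concerns the zeros. In \cite{del} one variable is expanded as a Puiseux series, with real exponents, in the other. The second coefficient is then computed to decide whether a branch enters the unit disc. We \emph{choose} the first variable inside the disc and solve for the other, which needs only the continuity of roots. Each zero of $h$ found in this way serves all the primes of an interval $(P,2P]$.

The second concerns cancellation. In \cite{del} the function $Z$ is restricted to a line, and several genericity arguments are needed to avoid accidental coincidences of zeros and poles on it. We stay in $\C^n$. There a local factor can be cancelled only if it vanishes on a whole hyperplane, and a single count deals with that possibility.

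Besides elementary algebra and function theory, we use four classical facts.
\begin{enumerate}
\item[(a)] The function $\zeta$ is meromorphic on $\C$ and has no zero or pole in $\Re\rho>1$. For $T\ge2$ it has $O(T\log T)$ zeros and poles $\rho$ with $\Re\rho>0$ and $|\rho|\le T$ \cite[Chapters II and IX]{tit}.
\item[(b)] The number of primes in $(P,2P]$ is asymptotic to $P/\log P$, by the prime number theorem \cite[Chapter III]{tit}.
\item[(c)] (Kronecker) If all roots of a monic polynomial in $\Z[T]$ have modulus $1$, they are roots of unity.
\item[(d)] (Hurwitz) Suppose that polynomials $f_t$ in one variable converge locally uniformly to a polynomial $f\ne0$ as $t\to\infty$, and that $f(a)=0$. Then for large $t$ there are zeros $a_t$ of $f_t$ with $a_t\to a$.
\end{enumerate}

\section{Extracting zeta factors from $Z(\s)$ and meromorphic continuation.}

The content of this section is known \cite[Lemma 1]{bel}. We include the proof to keep the article self-contained.

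\subsection{A finite factorization.}

\begin{lemma}\label{factor}
For each $N\ge1$ there are integers $\gamma(\beta)$, indexed by the $\beta\in\N^r$ with $0<\|\beta\|<N$, such that the power series
$$
Q_N(\mathbf Y)=(1+a_1Y_1+\dots+a_rY_r)\prod_{0<\|\beta\|<N}(1-\mathbf Y^\beta)^{\gamma(\beta)}\in\Z[[\mathbf Y]]
$$
is equal to $1$ plus terms of degree at least $N$.
\end{lemma}

\begin{proof}
For $N=1$ the product is empty. To pass from $N$ to $N+1$, let $\gamma(\beta)$, for $\|\beta\|=N$, be the coefficient of $\mathbf Y^\beta$ in $Q_N$. Multiplication by the factors $(1-\mathbf Y^\beta)^{\gamma(\beta)}=1-\gamma(\beta)\mathbf Y^\beta+\cdots$ removes the terms of degree $N$.
\end{proof}

\subsection{Continuation of $Z(\s)$ to $\W(0)$.}

For $\beta\in\N^r\setminus\{\mathbf 0\}$ put $\lambda_\beta=\sum_j\beta_j\alpha_j\in\N^n\setminus\{\mathbf 0\}$. Note that $\Re(\lambda_\beta\cdot\s)>\delta$ on $\W(\delta)$.

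\begin{theo}\label{cont}
The function $Z$ continues meromorphically to $\W(0)$. If $0<\delta\le1$ and $N\delta>1$, then on $\W(\delta)$ we have
\begin{equation}\label{ZE}
Z(\s)=E(\s)\prod_{0<\|\beta\|<N}\zeta(\lambda_\beta\cdot\s)^{\gamma(\beta)},
\end{equation}
where $E(\s)$ and all the quotients $E(\s)/h(p^{-\s})$ are holomorphic on $\W(\delta)$.
\end{theo}

\begin{proof}
The function $Q_N$ is holomorphic on the open unit polydisc. By Lemma \ref{factor} it equals $1+O(\max_j|Y_j|^N)$ for $\max_j|Y_j|\le2^{-\delta}$. Substituting $Y_j=p^{-\alpha_j\cdot\s}$ gives
$$
E_p(\s):=h(p^{-\s})\prod_{0<\|\beta\|<N}(1-p^{-\lambda_\beta\cdot\s})^{\gamma(\beta)}=1+O(p^{-N\delta})
$$
uniformly on $\W(\delta)$. Hence $E=\prod_pE_p$ is holomorphic there, and stays so when one factor $h(p^{-\s})$ is left out. The Euler product of $\zeta$ gives (\ref{ZE}) on $\W(1)$, and the right side of (\ref{ZE}) is meromorphic on $\W(\delta)$. As $\delta\to0$ the convex domains $\W(\delta)$ increase to $\W(0)$.
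\end{proof}

\section{The natural boundary of $Z(\s)$.}\label{sec3}

\begin{theo}\label{boundary}
Let $\B$ be a ball centered at a point $\s^0\in\partial\W(0)$. No meromorphic function on $\B$ agrees with $Z$ on $\B\cap\W(0)$.
\end{theo}

In Part 1 we show that many local factors have a zero in $\B\cap\W(0)$. In Part 2 we show that few local factors have a zero there which is cancelled. Both parts use the following lemma.

\begin{lemma}\label{hyper}
Let $p$ be a prime, $\nu\in\N^n$ a primitive vector and $w\in\C$. Suppose that $h(p^{-\s})$ vanishes on the whole hyperplane $\nu\cdot\s=w$. Then $c=p^{-w}$ is a root of $h_\nu$, and $c$ is not a root of unity.
\end{lemma}

\begin{proof}
Subtracting $\nu$ from each exponent as often as possible, we write
$$
h(\mathbf X)=\sum_\kappa\mathbf X^\kappa R_\kappa(\mathbf X^\nu),\qquad R_\kappa\in\Z[T],\qquad R_{\mathbf 0}=h_\nu,
$$
where $\kappa$ runs over finitely many vectors of $\N^n$ with $\kappa-\nu\notin\N^n$. No two of these differ by an integer multiple of $\nu$. Since $\nu$ is primitive, no two differ by a complex multiple either. So the functions $\mathbf u\mapsto p^{-\kappa\cdot\mathbf u}$ are distinct characters of the group $U=\{\mathbf u\in\C^n:\nu\cdot\mathbf u=0\}$, and are therefore linearly independent. For a fixed $\s$ on the hyperplane and all $\mathbf u\in U$,
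$$
0=h(p^{-\s-\mathbf u})=\sum_\kappa R_\kappa(c)\,p^{-\kappa\cdot\s}\,p^{-\kappa\cdot\mathbf u}.
$$
Hence $R_\kappa(c)=0$ for all $\kappa$, and in particular $h_\nu(c)=0$. If $c$ were a primitive $d$-th root of unity, $\Phi_d$ would divide every $R_\kappa$ in $\Z[T]$. Then $\Phi_d(\mathbf X^\nu)$ would divide $h$, which has no cyclotomic factor.
\end{proof}

\subsection*{Part 1. Zeros of the local factors.}

\begin{comm}
The example $h=(1+X_1)^2+X_2$, $\sigma^0=(0,1)$ shows the method. For large $t$ the point $\xi=(-1+t^{-1},-t^{-2})$ is a zero of $h$ with $|\xi_1|<1$. If $t^2<p\le2t^2$, the solutions of $p^{-\s}=\xi$ lie in $\W(0)$ and have real part close to $\sigma^0$. Their imaginary parts form a grid of mesh $2\pi/\log p$, so one of them is close to any given $\tau^0$.
\end{comm}

\begin{prop}\label{zeros}
Let $\B$ be a ball centered on $\partial\W(0)$. There are arbitrarily large $P$ such that, for every prime $p\in(P,2P]$, the function $h(p^{-\s})$ has a zero in $\B\cap\W(0)$.
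\end{prop}

\begin{proof}
\emph{Step 1: choice of the center.} The boundary of the $n$-dimensional cone $\{\sigma:\alpha_j\cdot\sigma\ge0\text{ for all }j\}$ is the union of its facets. Each facet spans a hyperplane $\nu\cdot\sigma=0$, with $\nu$ primitive and proportional to some $\alpha_j$, and the rational points of its relative interior are dense in it. Replacing $\B$ by a smaller ball, we may assume that the center $\s^0=\sigma^0+i\tau^0$ has such a point as its real part. Write $\sigma^0=k/D$ with $k\in\Z^n$ and $D$ a positive integer. A linear form that is non-negative on the facet and vanishes at $\sigma^0$ vanishes on the whole facet. Thus
\begin{equation}\label{facet}
\nu\cdot k=0,\qquad \alpha_j\cdot k>0\quad\text{whenever }\alpha_j\notin\N\nu.
\end{equation}

\emph{Step 2: choice of a root.} The polynomial $h_\nu$ is non-constant and $h_\nu(0)=1$. If $b$ is its leading coefficient, the product of its roots has modulus $1/|b|\le1$. So either some root has modulus less than $1$, or $|b|=1$ and all roots have modulus $1$. By (c), $h_\nu$ has a root $c$ of one of two kinds:
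$$
\text{Case A: }\ 0<|c|<1;\qquad\qquad\text{Case B: }\ c\text{ is a root of unity}.
$$
Choose $x\in(\C^*)^n$ with $x^\nu=c$. In Case B we also require $h(x)\ne0$. This is possible: if $2^{-w}=c$, then by Lemma \ref{hyper} some $\s$ with $\nu\cdot\s=w$ has $h(2^{-\s})\neq0$, and we take $x=2^{-\s}$.

\emph{Step 3: zeros of $h$.} By (\ref{facet}),
$$
F(y,z):=h(x_1yz^{k_1},\dots,x_nyz^{k_n})=1+\sum_{j=1}^ra_jx^{\alpha_j}y^{\|\alpha_j\|}z^{\alpha_j\cdot k}
$$
is a polynomial in $y$ and $z$, and $F(y,0)=h_\nu(cy^{\|\nu\|})$. Thus $F(\cdot,0)$ is a nonzero polynomial and $F(1,0)=0$. We claim that there are points $(y_t,z_t)$, defined for large integers $t$, such that
\begin{equation}\label{seq}
F(y_t,z_t)=0,\qquad (y_t,z_t)\to(1,0),\qquad z_t\ne0,\qquad \bigl|cy_t^{\|\nu\|}\bigr|<1.
\end{equation}
In Case A, take $z_t=1/t$ and obtain $y_t\to1$ by applying (d) to $F(\cdot,z_t)\to F(\cdot,0)$.

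In Case B, take $y_t=1-1/t$ and obtain $z_t\to0$ by applying (d) to $F(y_t,\cdot)\to F(1,\cdot)$. The limit is a nonzero polynomial because $F(1,1)=h(x)\ne0$. We have $z_t\ne0$ for large $t$ because $F(\cdot,0)$ has only finitely many roots.

\emph{Step 4: zeros of $h(p^{-\s})$.} Put $P_t=|z_t|^{-D}$, so that $P_t\to\infty$ and $|z_t|^{k_\ell}=P_t^{-\sigma^0_\ell}$. Given a prime $p\in(P_t,2P_t]$, choose $\s$ with
$$
p^{-s_\ell}=x_\ell\,y_t\,z_t^{k_\ell},\qquad|\tau_\ell-\tau^0_\ell|\le\frac{\pi}{\log p}\qquad(\ell=1,\dots,n).
$$
This can be done since $p^{-s}$ takes every nonzero value and has period $2\pi i/\log p$. Then $h(p^{-\s})=F(y_t,z_t)=0$, and
$$
\sigma_\ell=\frac{\sigma_\ell^0\log P_t-\log|x_\ell y_t|}{\log p}=\sigma^0_\ell+O\Bigl(\frac1{\log P_t}\Bigr).
$$
So $\s\to\s^0$ as $t\to\infty$, uniformly in $p$. For large $t$ it follows that $\s\in\B$ and, by (\ref{facet}), that $\alpha_j\cdot\sigma>0$ whenever $\alpha_j\notin\N\nu$. Finally $p^{-\nu\cdot\sigma}=|cy_t^{\|\nu\|}|<1$ by (\ref{facet}) and (\ref{seq}), so $\alpha_j\cdot\sigma>0$ for $\alpha_j\in\N\nu$ as well. Hence $\s\in\B\cap\W(0)$.
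\end{proof}

\subsection*{Part 2. Cancellation is rare.}

\begin{defi}
A prime $p$ is \emph{cancelled in} a ball $\B$ if $h(p^{-\s})$ vanishes at some point of $\B\cap\W(0)$ at which $Z$ is holomorphic and nonzero.
\end{defi}

\begin{prop}\label{rare}
For a fixed ball $\B$, the number of primes $p\le P$ that are cancelled in $\B$ is $O(\log^3P)$ as $P\to\infty$.
\end{prop}

\begin{proof}
Let $p\le P$ be cancelled at the point $\s^*\in\B\cap\W(0)$, and put $f(\s)=h(p^{-\s})$. We use (\ref{ZE}), with $\delta$ so small that $\s^*\in\W(\delta)$.

\emph{Step 1: $f$ vanishes on a hyperplane.} We work in the ring $\mathcal O$ of germs of holomorphic functions at $\s^*$. If $\lambda_\beta\cdot\s^*$ is neither a zero nor a pole of $\zeta$, then $\zeta(\lambda_\beta\cdot\s)$ is a unit of $\mathcal O$. Otherwise it is a unit times an integer power of the affine form
\begin{equation}\label{forms}
L(\s)=\lambda_\beta\cdot\s-\rho,\qquad\text{where }\rho=\lambda_\beta\cdot\s^*\text{ is a zero or pole of }\zeta.
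\end{equation}
Each such $L$ is a prime element of $\mathcal O$, since $\mathcal O/(L)$ is the ring of germs on the hyperplane $L=0$, an integral domain.

By assumption $Z$ is a unit. Clearing denominators in (\ref{ZE}) shows that $E$ divides a finite product of forms (\ref{forms}). Since $f$ divides $E$, we get $fg=L_1\cdots L_q$ with $g\in\mathcal O$, $q\ge0$ and $L_1,\dots,L_q$ as in (\ref{forms}). If none of these primes divided $f$, we could cancel them one by one against $g$, and $f$ would be a unit. But $f(\s^*)=0$. So some form (\ref{forms}) divides $f$ in $\mathcal O$. Being entire, $f$ then vanishes on the whole hyperplane $\lambda_\beta\cdot\s=\rho$.

\emph{Step 2: counting.} Write $\lambda_\beta=m\nu$ with $\nu$ primitive and $m\ge1$. By Lemma \ref{hyper}, $c=p^{-\rho/m}$ is a root of $h_\nu$. So the pair $(\nu,c)$ lies in a finite set that depends only on $h$. Since $\s^*\in\W(0)$, we have $0<\Re\rho\le1$. Therefore $|c|<1$ and
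\begin{equation}\label{logp}
\log p=\frac{m\log(1/|c|)}{\Re\rho}\ \ge\ m\log(1/|c|).
\end{equation}
It follows that $m\ll\log P$, and then $|\rho|=m|\nu\cdot\s^*|\ll\log P$, with constants depending only on $h$ and $\B$. Thus there are $O(1)$ possible values of $c$, $O(\log P)$ of $m$ and, by (a), $O(\log^2P)$ of $\rho$. By (\ref{logp}), the triple $(c,m,\rho)$ determines $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boundary}]
Suppose that a continuation to $\B$ exists. Shrinking $\B$, we write it as $G_1/G_2$ with $G_1,G_2$ holomorphic on $\B$ and $G_2\not\equiv0$. Also $G_1\not\equiv0$, because $\W(0)$ is connected and $Z(t,\dots,t)\to1$ as $t\to+\infty$.

The function $G_1G_2$ cannot vanish on all of $\B\cap(\s^0+i\R^n)$, for then all its derivatives at $\s^0$ would vanish. Since $\s^0+i\R^n\subset\partial\W(0)$, there is a ball $\B'\subset\B$, centered on $\partial\W(0)$, on which the continuation is holomorphic and has no zero.

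Proposition \ref{zeros}, applied to $\B'$, now gives arbitrarily large $P$ for which every prime in $(P,2P]$ is cancelled in $\B'$. For these $P$, fact (b) and Proposition \ref{rare} yield
$$
\frac{P}{\log P}\ll\log^3P,
$$
which is false for large $P$.
\end{proof}

\end{document}
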